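\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem \ref{baer}}
\newtheorem*{theoremB}{Theorem \ref{equiv}}

\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\lea}{\leq_{\K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\gS}{\mathbf{gS}}
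\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title[Injectivity and superstability in additive AECs]{Relative injective modules and superstability in additive abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03C48, 16D50. Secondary: 03C45, 03C60, 18G05}

\begin{document}

\begin{abstract}
We study abstract elementary classes of modules whose models and strong embeddings are closed under direct sums. No closure under submodules, quotients or pushouts is assumed.

We show that relative injectivity in such a class $\K$ can be tested on strong embeddings of cardinality at most $2^{\LS(\K)}$, and that this bound is optimal. It follows that $\K$ has amalgamation exactly when it has enough relative injectives, and that amalgamation implies tameness.

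We show that, under amalgamation, $\K$ is superstable if and only if it is noetherian. In that case there is a unique limit model in every cardinal $\lambda\geq 2^{\LS(\K)}$, and this threshold is also optimal. These results extend the two main theorems of Mazari-Armida and Rosick\'y. We also answer negatively their question on pure submodules of $\Sigma$-injective modules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the theory of injective modules rests on two classical results. By Baer's Criterion \cite{baer}, injectivity can be tested on a set of small embeddings. By the Bass--Papp Theorem, a ring is noetherian precisely when its injective modules are closed under direct sums.

Mazari-Armida and Rosick\'y \cite{mr} obtained relative versions of both. They work with a class $K$ of $R$-modules and with the class $\M$ of embeddings, of $RD$-embeddings or of pure embeddings, and they require $K$ to be closed under direct sums, $\M$-submodules and $\M$-epimorphic images. They prove that relative injectivity can be tested on $\M$-embeddings of cardinality at most $\card(R)+\aleph_0$ \cite[4.8]{mr}. They also prove that the abstract elementary class (AEC) $(K,\leq_\M)$ is superstable if and only if it is \emph{noetherian}, meaning that its relative injectives are closed under direct sums \cite[5.11]{mr}. They extend the second theorem to other AECs by \emph{assuming} tameness, stability and the injectivity of sufficiently saturated models \cite[5.20, 5.23]{mr}, and they ask how far the equivalence can be pushed.

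In this paper we keep only the closure under direct sums. An AEC of modules $\K=(K,\lea)$ is \emph{additive} if $0\lea C$ and $A\oplus C\lea B\oplus C$ whenever $A\lea B$ and $C\in K$. The relation $\lea$ is otherwise arbitrary. If it is one of the three relations $\leq_\M$, additivity just says that $K$ is closed under finite direct sums. A module $E$ is \emph{$\K$-injective} if for all $A\lea B$, every homomorphism $A\to E$ extends to $B$. The first half of the paper is devoted to the following criterion.

\begin{theoremA}
Let $\K$ be an additive AEC of modules. A module $E$ is $\K$-injective if and only if every homomorphism $A\to E$ extends to $B$ whenever $A\lea B$ and $\|B\|\leq 2^{\LS(\K)}$.
\end{theoremA}

The bound is optimal in ZFC for every value of $\LS(\K)$. This remains so if $\K$ has amalgamation, $\lea$ is the submodule relation, $\LS(\K)=\card(R)$ and $E\in K$ (Theorem \ref{optimal}). Without additivity there may be no bound at all (Example \ref{no-sums}). The smaller bound of \cite{mr} comes from closure under $\M$-submodules, and that closure property alone is enough for it (Proposition \ref{sub}). We deduce from the criterion that an additive AEC has amalgamation if and only if it has enough injectives (Theorem \ref{enough}), and that it is then $2^{\LS(\K)}$-tame (Corollary \ref{tame}).

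The proof in \cite{mr} cuts an embedding into independent pieces and glues them by pushouts inside $K$. Our classes need not contain these pushouts. We filter instead the functor of all homomorphisms from small strong embeddings into the given one. The filtration is by pure subfunctors, as in the proof of the flat cover conjecture by Bican, El Bashir and Enochs \cite{bee}. The new point is that each step of it is a pushout, in the category of all modules, of a small \emph{strong} embedding (Lemma \ref{key}).

The second half of the paper is devoted to superstability, defined as in \cite{mr} by the existence and uniqueness of limit models in all large cardinals.

\begin{theoremB}
Let $\K$ be an additive AEC of modules with amalgamation and a nonzero model. The following are equivalent.
\begin{enumerate}
\item $\K$ is noetherian.
\item There is exactly one $\lambda$-limit model for every $\lambda\geq 2^{\LS(\K)}$.
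\item $\K$ is superstable.
\item There is exactly one $\lambda$-limit model for some $\lambda>2^{\LS(\K)}$.
\end{enumerate}
\end{theoremB}

Thus tameness, stability, the injectivity of saturated models and closure under direct summands can all be deleted from the hypotheses of \cite[5.23]{mr}. Amalgamation cannot be deleted (Example \ref{no-ap}). The threshold in (2) is optimal, already for the classes of \cite[5.11]{mr} (Example \ref{threshold}). It comes from a bound on the size of injective extensions in noetherian classes (Lemma \ref{small-inj}). Along the way we answer \cite[Question 4.15]{mr} negatively (Example \ref{sigma}). Two finer points are left open, see Questions \ref{q1} and \ref{q2}.

Besides \cite{mr}, the closest results we know of are the following. Test sets for pure injectivity were studied in \cite{st}. Pure embeddings were shown to be cofibrantly generated in \cite{lprv}, and Positselski \cite[\S 5]{pos} treats accessible exact categories with exact directed colimits. In these settings the embeddings are stable under pushouts. Tameness is proved in \cite{hmp} for certain relations on the class of all modules defined by $pp$-formulas, and in \cite{cp} for classes closed under finite direct sums and under submodules and quotients for a generalized purity. On the other hand, AECs of abelian groups can fail to be tame \cite{hmw} or stable \cite{ps}.

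The paper is organized as follows. Section 2 sets up the framework. Section 3 decomposes strong embeddings into small steps. Section 4 contains the Baer-like criterion, its consequences and the examples that delimit it. Section 5 contains the equivalence between being superstable and being noetherian.

\section{Basic results and preliminaries}

We introduce additive classes, prove three elementary facts about them, and recall the model theory that we need.

\subsection{Main framework}
Modules are left modules over a fixed ring $R$ with unity. We write $\|M\|$ for the cardinality of $M$ and $M^{(I)}$ for the direct sum of $I$ copies of $M$. A map \emph{fixes} a set if it is the identity on it.

An \emph{AEC of modules} is a class $K$ of modules with a partial order $\lea$ refining the submodule relation, both invariant under isomorphisms, which satisfies the following axioms (see \cite[4.1]{baldwin}).
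\begin{itemize}
\item (Coherence) If $A\subseteq B$, $A\lea C$ and $B\lea C$, then $A\lea B$.
\item (Tarski--Vaught) The union of a $\lea$-directed family is in $K$ and is its least upper bound for $\lea$.
\item (L\"owenheim--Skolem--Tarski) There is a cardinal $\kappa\geq\card(R)+\aleph_0$ such that every subset $S$ of a model $B\in K$ is contained in some $A\lea B$ with $\|A\|\leq|S|+\kappa$. The least such cardinal is $\LS(\K)$.
\end{itemize}
Members of $K$ are called \emph{models}, and $A\lea B$ is read ``$A$ is a strong submodel of $B$''. A \emph{$\K$-embedding} is an isomorphism onto a strong submodel. By the first two axioms, if a family of strong submodels of $B$ is directed under inclusion, then its union is a strong submodel of $B$. We will use this repeatedly.

\begin{defin}
An AEC of modules $\K$ is \emph{additive} if:
\begin{enumerate}
\item $0\in K$ and $0\lea C$ for every $C\in K$, and
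\item if $A\lea B$ and $C\in K$, then $A\oplus C$ and $B\oplus C$ are in $K$ and $A\oplus C\lea B\oplus C$.
\end{enumerate}
\end{defin}

\begin{hypothesis}\label{hyp}
$\K$ is an additive AEC of modules, $\kappa=\LS(\K)$ and $\mu=2^\kappa$.
\end{hypothesis}

This hypothesis is in force throughout the paper, except where a different class is explicitly introduced.

\begin{example}
The following are additive.
\begin{enumerate}
\item The classes satisfying Hypothesis 2.1 or Hypothesis 5.20 of \cite{mr}.
\item Every AEC $(K,\leq_\M)$ with $0\in K$ which is closed under finite direct sums. Here and below, $\M$ is one of the classes $Emb$, $RD$, $Pure$ of embeddings, $RD$-embeddings and pure embeddings. An instance without amalgamation is given in Example \ref{no-ap}.
\item Every AEC with $0\in K$ which is closed under finite direct sums and in which $A\lea B$ means $A,B,B/A\in K$. This includes the AECs of roots of $\Ext$ of \cite{bet}.
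\end{enumerate}
\end{example}

\begin{prop}\label{basic}\
\begin{enumerate}
\item $K$ is closed under arbitrary direct sums, and every subsum of a direct sum of models is a strong submodel.
\item If $A\lea B$, $C\in K$ and $f:C\to B$ is a homomorphism, then $\{(c,b):f(c)+b\in A\}$ is a strong submodel of $C\oplus B$ isomorphic to $C\oplus A$.
\item If $k:A\to B$ is a $\K$-embedding, $C\in K$ and $f:A\to C$ is a homomorphism, then $(k,f):A\to B\oplus C$ is a $\K$-embedding.
\end{enumerate}
\end{prop}
\begin{proof}
(1) holds for finite sums by additivity, and then in general by the Tarski--Vaught axioms. The module in (2) is the image of $C\oplus A$ under the automorphism $(c,b)\mapsto(c,b-f(c))$ of $C\oplus B$. The map in (3) is the composition of the canonical map $A\to A\oplus C$, the automorphism $(a,c)\mapsto(a,c+f(a))$, and $k\oplus\id_C$.
\end{proof}

\begin{defin}
A \emph{pair} is $X=(A_X,B_X)$ with $A_X\lea B_X$. It is \emph{small} if $\|B_X\|\leq\kappa$. A \emph{morphism} $f:X\to Y$ is a homomorphism $f:B_X\to B_Y$ with $f[A_X]\subseteq A_Y$. A \emph{subpair} of $(A,B)$ is a pair $(A\cap B',B')$ with $B'\lea B$.
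\end{defin}

By additivity, a finite direct sum of small pairs is a small pair.

\begin{lemma}\label{subpair}
If $(A,B)$ is a pair, then every subset of $B$ of cardinality at most $\kappa$ is contained in a small subpair.
\end{lemma}
\begin{proof}
Choose $B_n\lea B$ and $A_n\lea A$ of cardinality at most $\kappa$, for $n<\omega$, such that $B_0$ contains the given set, $A\cap B_n\subseteq A_n$ and $A_n\cup B_n\subseteq B_{n+1}$. Then $B'=\bigcup_n B_n\lea B$ and $A\cap B'=\bigcup_nA_n\lea A$. By coherence, $A\cap B'\lea B'$.
\end{proof}

An inclusion of modules $C\subseteq C'$ is a \emph{pushout of} $D\subseteq P$ if there is a homomorphism $\pi:P\to C'$ with $\pi^{-1}[C]=D$ and $C'=C+\pi[P]$. In that case a homomorphism $g:C\to E$ extends to $C'$ as soon as $g\pi\rest D$ extends to $P$.

The next lemma adapts to pairs the standard presentation of a direct limit as a quotient of a direct sum by a directed union of direct summands. The transition maps need not be injective, and the limit need not be in $K$.

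\begin{lemma}\label{limits}
Let $((A_i,B_i),f_{ij})_{i\leq j\in I}$ be a direct system of pairs and morphisms. Let $B=\varinjlim B_i$, let $A=\varinjlim A_i\subseteq B$, and let $\pi:P=\bigoplus_{i}B_i\to B$ be the canonical surjection. Then $D=\pi^{-1}[A]$ is a directed union of strong submodels of $P$, each isomorphic to the direct sum of one $A_j$ and finitely many $B_i$. In particular, $D\lea P$ and $A\subseteq B$ is a pushout of $D\lea P$.
\end{lemma}
\begin{proof}
For a finite $u\subseteq I$ with a largest element $j$, let
\[D_u=\Big\{(b_i)_{i\in u}\in\bigoplus_{i\in u}B_i:\sum_{i\in u}f_{ij}(b_i)\in A_j\Big\}.\]
By Proposition \ref{basic}, $D_u\lea P$ and $D_u\cong A_j\oplus\bigoplus_{i\in u\setminus\{j\}}B_i$. The modules $D_u$ increase with $u$ and their union is $D$.
\end{proof}

\subsection{Abstract elementary classes}
$\K$ has \emph{amalgamation} if for all $A\lea B_1,B_2$ there are $\K$-embeddings of $B_1$ and $B_2$ into a common model which agree on $A$. An additive class always has joint embedding, and it has no maximal models unless $K=\{0\}$.

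Assume that $\K$ has amalgamation. Let $M\lea N_1,N_2$ and $b_\ell\in N_\ell$. Then $b_1$ and $b_2$ have the same \emph{Galois type} over $M$ if there are $\K$-embeddings $k_\ell:N_\ell\to N$ which agree on $M$ and satisfy $k_1(b_1)=k_2(b_2)$. The set of Galois types over $M$ is $\gS(M)$. The class is \emph{$\nu$-tame} if any two distinct types over a model $M$ have distinct restrictions to some $M'\lea M$ with $\|M'\|\leq\nu$.

\begin{defin}
Let $\lambda\geq\kappa$, and let $M\lea N$ both have cardinality $\lambda$. Then $N$ is \emph{universal over} $M$ if for every $N'$ with $M\lea N'$ and $\|N'\|=\lambda$ there is a $\K$-embedding $N'\to N$ fixing $M$.

For a limit ordinal $\delta<\lambda^+$, a \emph{$(\lambda,\delta)$-limit model} is the union of an increasing continuous chain $(M_i)_{i<\delta}$ of models of cardinality $\lambda$ in which each $M_{i+1}$ is universal over $M_i$. A \emph{$\lambda$-limit model} is a $(\lambda,\delta)$-limit model for some $\delta$. $\K$ is \emph{superstable} if for all large enough $\lambda$ there is exactly one $\lambda$-limit model up to isomorphism.
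\end{defin}

\begin{remark}\label{universal}
Let $(M_i)_{i<\delta}$ witness that $M$ is a $\lambda$-limit model, and let $N\in K$ with $\|N\|\leq\lambda$. Then $N$ has a $\K$-embedding into $M_1$, and hence into $M$, because $M_0\oplus N$ has one. If $\K$ has amalgamation and we identify $N$ with its image, then every strong extension of $N$ of cardinality at most $\lambda$ embeds over $N$ into $M_2$. So $|\gS(N)|\leq\lambda$, every model of cardinality $\lambda$ has a universal extension, and there are $(\lambda,\delta')$-limit models for all limit ordinals $\delta'<\lambda^+$.
\end{remark}

\begin{fact}[{\cite[\S II.1]{shelah}, \cite[2.9]{gvd}}]\label{exist}
Suppose that an AEC has amalgamation, joint embedding and no maximal models, and that $\lambda$ is at least its L\"owenheim--Skolem number. If $|\gS(M)|\leq\lambda$ for every model $M$ of cardinality $\lambda$, then every such model has a universal extension. Hence there is a $\lambda$-limit model.
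\end{fact}

\section{A decomposition of strong embeddings}

We show that every strong embedding is a transfinite composition of pushouts of strong embeddings of cardinality at most $\mu$. Amalgamation is not assumed. Throughout this section we fix $A\lea B$.

\subsection{Preliminaries}
Let $\A$ be a set of representatives of the isomorphism classes of small pairs. Then $|\A|\leq\mu$, and there are at most $\mu$ morphisms between any two small pairs. For a small pair $X$, let $F(X)$ be the abelian group of morphisms $X\to(A,B)$.

\begin{defin}
A \emph{subfunctor} $G$ of $F$ assigns to each small pair $X$ a subgroup $G(X)$ of $F(X)$ in such a way that $yf\in G(X)$ for all $y\in G(Y)$ and $f:X\to Y$. It is \emph{pure} if for all $y\in F(Y)$ and $f:X\to Y$ with $yf\in G(X)$ there is $y'\in G(Y)$ with $y'f=yf$. We let $B_G$ be the union of the images of all members of all the groups $G(X)$.
\end{defin}

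A subfunctor is determined by its values on $\A$. If $x\in G(X)$ and $y\in G(Y)$, then the induced map $(x,y)$ is in $G(X\oplus Y)$, so $B_G$ is a submodule of $B$. By Lemma \ref{subpair}, $B_F=B$. The zero subfunctor is pure, and so is the union of a chain of pure subfunctors.

For subfunctors $G\subseteq G'$, we say that $G'$ is \emph{$\mu$-small over} $G$ if $|G'(X)/G(X)|\leq\mu$ for every $X\in\A$.

\begin{lemma}\label{pure}
If $G$ is pure and $x\in F(X)$, then there is a pure $G'\supseteq G$ which contains $x$ and is $\mu$-small over $G$.
\end{lemma}
\begin{proof}
We build subfunctors $G_0\subseteq G_1\subseteq\cdots$, all $\mu$-small over $G$. Let $G_0$ be generated by $G$ and $x$. Given $G_n$, consider each morphism $f:Y\to Z$ with $Y,Z\in\A$ and each coset in $G_n(Y)/G(Y)$. If the coset contains an element $zf$ with $z\in F(Z)$, choose one such $z$. At most $\mu$ elements are chosen. Let $G_{n+1}$ be generated by them and $G_n$.

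Let $G'=\bigcup_nG_n$, and suppose that $zf\in G'(Y)$ with $f:Y\to Z$ and $z\in F(Z)$. We may assume that $Y,Z\in\A$. By construction there is $z'\in G'(Z)$ with $(z-z')f\in G(Y)$. As $G$ is pure, $(z-z')f=z''f$ for some $z''\in G(Z)$. So $zf=(z'+z'')f$, and $G'$ is pure.
\end{proof}

\subsection{Main results}
The following lemma is the heart of the paper.

\begin{lemma}\label{key}
Let $G\subseteq G'$ be pure subfunctors of $F$ with $G'$ $\mu$-small over $G$. Then $A+B_G\subseteq A+B_{G'}$ is a pushout of some $D\lea P$ with $\|P\|\leq\mu$.
\end{lemma}
\begin{proof}
Choose a set $I$ with $|I|\leq\mu$, pairs $X_i=(A_i,B_i)\in\A$ and elements $x_i\in G'(X_i)$ for $i\in I$, such that the following holds: for every $X\in\A$, every coset in $G'(X)/G(X)$ contains $x_i$ for infinitely many $i$ with $X_i=X$. Let
\[P=\bigoplus_{i\in I}B_i,\qquad \pi=\sum_{i\in I}x_i:P\to A+B_{G'},\qquad D=\pi^{-1}[A+B_G].\]
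Then $P\in K$, $\|P\|\leq\mu$ and $A+B_{G'}=A+B_G+\pi[P]$. It remains to prove that $D\lea P$.

For finite $u\subseteq I$, let $X_u=\bigoplus_{i\in u}X_i$, $P_u=\bigoplus_{i\in u}B_i$ and $x_u=\pi\rest P_u\in G'(X_u)$. For a small pair $Y$ and $y\in G(Y)$, let
\[S(u,y)=\{p\in P_u:\pi(p)\in A+y[B_Y]\}.\]
Both $S(u_1,y_1)$ and $S(u_2,y_2)$ are contained in $S(u_1\cup u_2,(y_1,y_2))$. So these sets form a directed family, and its union is $D$.

\smallskip
\underline{Claim}: For all $u$ and $y$ there are $T\lea P$, $u'$ and $y'$ with $S(u,y)\subseteq T\subseteq S(u',y')$.

\underline{Proof of Claim}: By Lemma \ref{subpair} there is a small subpair $Z$ of $(A,B)$ containing the images of $x_u$ and $y$. Let $z\in F(Z)$ be its inclusion. Then $x_u=zg$ and $y=zg'$ for morphisms $g:X_u\to Z$ and $g':Y\to Z$. Since $G$ is pure, $y=y_0g'$ for some $y_0\in G(Z)$.

Applying Lemma \ref{subpair} to the image of $z-y_0$, we get $W\in\A$, an injective $w\in F(W)$ and a morphism $h:Z\to W$ with $z-y_0=wh$. As $whg'=y-y=0$, we have $hg'=0$. Let $f=hg:X_u\to W$.

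If $p\in S(u,y)$, then $x_u(p)-y(q)\in A$ for some $q\in B_Y$. So $g(p)-g'(q)\in A\cap B_Z=A_Z$, and therefore
\begin{equation}\label{eq1}
f(p)=h\big(g(p)-g'(q)\big)\in A_W.
\end{equation}
Next, $wf=x_u-y_0g\in G'(X_u)$. Since $G'$ is pure, $wf=w'f$ for some $w'\in G'(W)$. Choose $j\in I\setminus u$ with $X_j=W$ and $w'-x_j\in G(W)$. Then
\begin{equation}\label{eq2}
y':=x_u-x_jf=y_0g+(w'-x_j)f\in G(X_u).
\end{equation}
Let
\[T=\{(p,q)\in P_u\oplus B_j:f(p)+q\in A_j\}.\]
By Proposition \ref{basic}, $T\lea P_u\oplus B_j\lea P$. By \eqref{eq1}, $S(u,y)\subseteq T$. If $(p,q)\in T$, then by \eqref{eq2}
\[\pi(p,q)=x_j\big(f(p)+q\big)+y'(p)\in A+y'[P_u].\]
Hence $T\subseteq S(u\cup\{j\},y')$. $\dagger_{\text{Claim}}$
\smallskip

The models $T$ given by the Claim form a directed family of strong submodels of $P$ with union $D$. Therefore $D\lea P$.
\end{proof}

\begin{theorem}\label{deco}
Let $A\lea B$ and $b\in B$. There is an increasing continuous chain $(C_\alpha)_{\alpha\leq\delta}$ of submodules of $B$ such that:
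\begin{enumerate}
\item $C_0=A$, $b\in C_1$ and $C_\delta=B$;
\item each inclusion $C_\alpha\subseteq C_{\alpha+1}$ is a pushout of some $D\lea P$ with $\|P\|\leq\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Enumerate the members of the groups $F(X)$, $X\in\A$, as $(x_\alpha)_{\alpha<\delta}$, with $b$ in the image of $x_0$. By Lemma \ref{pure} there is an increasing continuous chain $(G_\alpha)_{\alpha\leq\delta}$ of pure subfunctors such that $G_0=0$, and $G_{\alpha+1}$ contains $x_\alpha$ and is $\mu$-small over $G_\alpha$. Then $G_\delta=F$. Let $C_\alpha=A+B_{G_\alpha}$ and apply Lemma \ref{key}.
\end{proof}

\begin{remark}
We do not claim that the modules $C_\alpha$ are in $K$. Only the embeddings $D\lea P$ have to be in the class.
\end{remark}

\section{Baer-like criterion for relative injective modules}

We derive the criterion from Theorem \ref{deco}, apply it to amalgamation and tameness, and show that it cannot be improved.

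\subsection{Baer-like criterion}

\begin{defin}
Let $E$ be a module, not necessarily in $K$, and let $\nu$ be a cardinal. $E$ is \emph{$(\K,\nu)$-injective} if every homomorphism $A\to E$ extends to $B$ whenever $A\lea B$ and $\|B\|\leq\nu$. It is \emph{$\K$-injective} if this holds for all $\nu$. An \emph{injective model} is a $\K$-injective member of $K$. The class has \emph{enough injectives} if every model is a strong submodel of an injective model.
\end{defin}

The injective models are the relative injectives of \cite{mr}. The $\K$-injective modules are closed under finite direct sums and direct summands. An injective model is a direct summand of each of its strong extensions.

\begin{theorem}\label{baer}
Let $\K$ be an additive AEC of modules. A module $E$ is $\K$-injective if and only if it is $(\K,2^{\LS(\K)})$-injective.
\end{theorem}
\begin{proof}
Let $E$ be $(\K,\mu)$-injective, let $A\lea B$ and let $g:A\to E$. Take a chain $(C_\alpha)_{\alpha\leq\delta}$ as in Theorem \ref{deco}. By Condition (2) there, every homomorphism $C_\alpha\to E$ extends to $C_{\alpha+1}$. So $g$ extends to $B$ by recursion, taking unions at limit stages. The converse is trivial.
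\end{proof}

For classes closed under $\M$-submodules a routine argument gives the bound of \cite[4.8]{mr}, without the other two closure properties assumed there. We include it for comparison. Classes with only this closure property are also considered, in connection with stability, in \cite{bm}.

\begin{prop}\label{sub}
Let $K$ be any class of modules closed under $\M$-submodules, and let $E$ be a module. If homomorphisms to $E$ extend along all $A\leq_\M B$ with $B\in K$ and $\|B\|\leq\card(R)+\aleph_0$, then they extend along all $A\leq_\M B$ with $B\in K$.
\end{prop}
\begin{proof}
Let $A\leq_\M B\in K$ and $g:A\to E$. By Zorn's Lemma there is a maximal extension $h:C\to E$ of $g$ with $C\leq_\M B$. Given $b\in B$, let $(B_0,C_0)$ be an elementary substructure of $(B,C)$ containing $b$, of cardinality at most $\card(R)+\aleph_0$. Then $C_0=C\cap B_0\leq_\M B_0\leq_\M B$. So $h\rest C_0$ extends to $B_0$, and hence $h$ extends to $C+B_0$. The map $B_0/C_0\to B/C$ is elementary, so $(C+B_0)/C$ is pure in $B/C$. Together with $C\leq_\M B$ this gives $C+B_0\leq_\M B$. By maximality, $b\in C$.
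\end{proof}

\subsection{Amalgamation and tameness}
In an additive class, amalgamation provides a substitute for pushouts along arbitrary homomorphisms.

\begin{lemma}\label{weak}
Assume $\K$ has amalgamation. If $A\lea B$, $M\in K$ and $g:A\to M$ is a homomorphism, then there are $N$ with $M\lea N$ and $\|N\|\leq\|M\|+\|B\|+\kappa$, and a homomorphism $B\to N$ extending $g$.
\end{lemma}
\begin{proof}
Identify $M$ with $0\oplus M\lea B\oplus M$. By Proposition \ref{basic}, $a\mapsto(a,g(a))$ is a $\K$-embedding $A\to B\oplus M$. By amalgamation it extends to a $\K$-embedding $k:B\to N$ with $B\oplus M\lea N$. Then $b\mapsto k(b)-(b,0)$ extends $g$. The bound on $\|N\|$ follows from the L\"owenheim--Skolem--Tarski axiom.
\end{proof}

\begin{theorem}\label{enough}
An additive AEC of modules has amalgamation if and only if it has enough injectives.
\end{theorem}
\begin{proof}
$\Rightarrow$: Let $M_0\in K$. Up to isomorphism there is only a set of pairs of cardinality at most $\mu$. So by repeated use of Lemma \ref{weak} we can build an increasing continuous chain $(M_i)_{i<\mu^+}$ such that, whenever $A\lea B$ and $\|B\|\leq\mu$, every homomorphism $A\to M_i$ extends to a homomorphism $B\to M_{i+1}$. The union is $(\K,\mu)$-injective. It is $\K$-injective by Theorem \ref{baer}.

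$\Leftarrow$: Let $A\lea B_\ell\lea E_\ell$ for $\ell=1,2$, where $E_1$ and $E_2$ are injective models. Extend the inclusions of $A$ to $f_1:B_1\to E_2$ and $f_2:B_2\to E_1$. By Proposition \ref{basic}, the maps $b\mapsto(b,f_1(b))$ and $b\mapsto(f_2(b),b)$ are $\K$-embeddings of $B_1$ and $B_2$ into $E_1\oplus E_2$. They agree on $A$.
\end{proof}

In particular, under amalgamation all Galois types over a model are realized in a single injective extension of it.

\begin{lemma}\label{types}
Assume $\K$ has amalgamation. Let $M\lea E$, where $E$ is an injective model.
\begin{enumerate}
\item Two elements $b,b'\in E$ have the same Galois type over $M$ if and only if there are endomorphisms $f,f'$ of $E$ fixing $M$ with $f(b)=b'$ and $f'(b')=b$.
\item If $M$ is injective, then $|\gS(M)|\leq\|M\|\cdot|\gS(0)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $k,k':E\to N$ be $\K$-embeddings which agree on $M$ and satisfy $k(b)=k'(b')$. As $E$ is injective, they have left inverses $r,r'$. Take $f=r'k$ and $f'=rk'$. Conversely, given $f$ and $f'$, the $\K$-embeddings $(\id,f)$ and $(f',\id)$ of $E$ into $E\oplus E$ agree on $M$, and they send $b$ and $b'$ respectively to $(b,b')$.

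(2) We may assume that $E$ realizes all types over $M$. Let $\rho:E\to M$ be a retraction. Suppose that $\rho(b)=\rho(b')$ and that $b-\rho(b)$ and $b'-\rho(b')$ have the same type over $0$. By (1), some endomorphism $f$ of $E$ sends the former to the latter. Then $\rho+f(1-\rho)$ fixes $M$ and sends $b$ to $b'$. By symmetry and (1), $b$ and $b'$ have the same type over $M$.
\end{proof}

\begin{cor}\label{tame}
An additive AEC of modules $\K$ with amalgamation is $2^{\LS(\K)}$-tame.
\end{cor}
\begin{proof}
Let $M\lea E$ with $E$ an injective model. Suppose that $b,b'\in E$ have the same type over every $M'\lea M$ with $\|M'\|\leq\mu$. Apply Theorem \ref{deco} to $M\lea E$ and $b$. Since $\|C_1/M\|\leq\mu$, we have $C_1=M+Y$ for a submodule $Y$ with $b\in Y$ and $\|Y\|\leq\mu$. Choose $M'\lea M$ containing $M\cap Y$ with $\|M'\|\leq\mu$. By Lemma \ref{types} there is an endomorphism $f$ of $E$ fixing $M'$ with $f(b)=b'$.

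The maps $\id_M$ and $f\rest Y$ agree on $M\cap Y$, so they define a homomorphism $C_1\to E$. It extends along the rest of the chain to an endomorphism of $E$ which fixes $M$ and sends $b$ to $b'$. By symmetry and Lemma \ref{types}, $b$ and $b'$ have the same type over $M$.
\end{proof}

\subsection{Optimality}
The following ring lets us use $2^\kappa$ different sorts while having cardinality $\kappa$.

\begin{nota}\label{ring}
For an infinite cardinal $\kappa$, let $R_\kappa$ be the free associative $\F$-algebra on generators $s$, $t$ and $e_i$ for $i<\kappa$. For an $R_\kappa$-module $M$ and a \emph{label} $\eta:\kappa\to\F$, let
\[M_\eta=\{m\in M:e_im=\eta(i)m\text{ for all }i<\kappa\}.\]
The sum of the subspaces $M_\eta$ is direct, and every homomorphism $M\to N$ sends $M_\eta$ into $N_\eta$.
\end{nota}

The next construction encodes vector spaces with a valuation in the ordinal $2^\kappa$. Its injective models are the familiar products from the theory of valued vector spaces \cite{fuchs}.

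\begin{theorem}\label{optimal}
For every infinite cardinal $\kappa$ there is a class $K$ of $R_\kappa$-modules such that:
\begin{enumerate}
\item for each $\M\in\{Emb,RD,Pure\}$, $\K_\M=(K,\leq_\M)$ is an additive AEC with $\LS(\K_\M)=\kappa$;
\item $\K_{Emb}$ has amalgamation;
\item for every $\lambda<2^\kappa$ there is a member of $K$ which, for each such $\M$, is $(\K_\M,\lambda)$-injective but not $\K_\M$-injective.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\theta=2^\kappa$. Consider an $\F$-vector space $V$ with subspaces $H_\alpha=H_\alpha(V)$ for $\alpha<\theta$, and put $V_\alpha=\sum_{\beta\geq\alpha}H_\beta$. Call $V$ a \emph{system} if for every nonzero $x\in V$ there is a largest $\alpha$ with $x\in V_\alpha$, the \emph{height} of $x$. A morphism of systems is a linear map sending each $H_\alpha(V)$ into $H_\alpha(V')$. To a system $V$ we attach the $R_\kappa$-module
\[\widehat V=V\oplus\bigoplus_{\alpha<\theta}H_\alpha\oplus\bigoplus_{\alpha<\theta}V_\alpha/V_{\alpha+1}.\]
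The summands receive pairwise distinct labels, fixed independently of $V$, and these determine the action of the $e_i$. On $H_\alpha$, the element $s$ acts as the inclusion into $V$, and $t$ acts as the canonical surjection onto $V_\alpha/V_{\alpha+1}$. Both act as zero on the other summands. Let $K$ be the class of modules isomorphic to some $\widehat V$.

A homomorphism $\widehat V\to\widehat{V'}$ respects labels and commutes with $s$ and $t$. Hence the homomorphisms $\widehat V\to\widehat{V'}$ are exactly the maps induced by morphisms $V\to V'$. Such a map is injective if and only if the morphism is injective and preserves heights, as one sees by looking at the summands $V_\alpha/V_{\alpha+1}$.

(1) Systems are closed under direct sums and under unions of chains of height-preserving embeddings, and $V\mapsto\widehat V$ commutes with both. So $K$ is closed under direct sums and unions of chains of submodules. Let $S\subseteq\widehat V$. In $\omega$ steps we find subspaces $V'\subseteq V$ and $H'_\alpha\subseteq H_\alpha\cap V'$, of total cardinality at most $|S|+\kappa$, which contain representatives of all components of the elements of $S$, and such that every $x\in V'$ of height $\alpha$ in $V$ lies in $\sum_{\beta\geq\alpha}H'_\beta$. Then $V'$ is a system with the same heights, and $S\subseteq\widehat{V'}\subseteq\widehat V$. Alternating this $\omega$ times with the passage to a pure submodule of cardinality at most $|S|+\kappa$, we can make $\widehat{V'}$ pure in $\widehat V$. The remaining axioms are clear.

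(2) Given vector spaces $W_\beta$ for $\beta<\theta$, make $\Pi=\prod_\beta W_\beta$ a system by letting $H_\alpha(\Pi)$ consist of the vectors whose coordinates below $\alpha$ vanish. The height of a nonzero vector is the least element of its support. A morphism $V\to\Pi$ is the same as a family of linear maps $V/V_{\beta+1}\to W_\beta$. If $V\subseteq V'$ preserves heights, then each map $V/V_{\beta+1}\to V'/V'_{\beta+1}$ is injective, so such families extend. Hence $\widehat\Pi$ is $\K_{Emb}$-injective. For $W_\beta=V/V_{\beta+1}$, the canonical morphism $V\to\Pi$ is injective and preserves heights. So $\K_{Emb}$ has enough injectives, and Theorem \ref{enough} applies.

(3) We may assume $\lambda\geq\kappa$. Let $\Pi=\F^\theta$, and let $E$ be the subspace of vectors whose support has cardinality at most $\lambda$, with $H_\alpha(E)=E\cap H_\alpha(\Pi)$. Then $\widehat E\subseteq\widehat\Pi$. A morphism into $E$ from a system of cardinality at most $\lambda$ has at most $\lambda$ nonzero coordinates. Extending these as in (2), and keeping the other coordinates zero, shows that $\widehat E$ is $(\K_{Emb},\lambda)$-injective. Hence it is $(\K_\M,\lambda)$-injective for each $\M$.

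This implies that $\widehat E$ is pure in $\widehat\Pi$. Indeed, given a finite system of equations with parameters in $\widehat E$ and a solution in $\widehat\Pi$, take a small subpair $(A,B)$ of $(\widehat E,\widehat\Pi)$ containing both, and extend the inclusion $A\to\widehat E$ to $B$.

Suppose that $\widehat E$ were $\K_\M$-injective. Then there would be a morphism $\rho:\Pi\to E$ fixing $E$. For $\alpha\leq\lambda^+\leq\theta$, let $x_\alpha\in\Pi$ be the characteristic function of $\alpha$. If $\alpha<\lambda^+$, then $x_\alpha\in E$ and $x_{\lambda^+}-x_\alpha\in H_\alpha(\Pi)$, so $\rho(x_{\lambda^+})-x_\alpha\in H_\alpha(E)$. Thus the support of $\rho(x_{\lambda^+})$ contains $\lambda^+$, a contradiction.
\end{proof}

Additivity cannot be removed from Theorem \ref{baer}, even at the price of a larger bound.

\begin{example}\label{no-sums}
Homomorphisms of abelian groups $V_1\to V_0$ are the modules over a ring of triangular integer matrices. Let $K$ consist of those for which $V_0$ is $\aleph_1$-free and either $V_1=0$ or the map is bijective. Let $M\lea N$ mean that $M\subseteq N$ and $V_0(M)$ is pure in $V_0(N)$. By Pontryagin's criterion this is an AEC with $\LS(\K)=\aleph_0$.

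Fix an infinite cardinal $\nu$. By \cite[Theorem 2]{et} there is a group $G\supseteq\mathbb Z$ such that $G/\mathbb Z$ is a transfinite extension of $\aleph_1$-free groups and $\Ext(Z,G)=0$ for all $\aleph_1$-free $Z$ of cardinality at most $\nu$. Then $G$ is $\aleph_1$-free. It is not cotorsion, since a nonzero torsion-free cotorsion group contains $\mathbb Q$ or a group of $p$-adic integers. By \cite{bs}, a group $G$ with $\Ext(Z,G)=0$ for all $\aleph_1$-free $Z$ is cotorsion. So $\Ext(Z,G)\neq0$ for some $\aleph_1$-free $Z$.

Let $Q$ be the divisible hull of $G$ and let $E=(Q\to Q/G)$. The homomorphisms from $(0\to Z)$ and from $(Z\xrightarrow{\id}Z)$ to $E$ are given by $\Hom(Z,Q/G)$ and $\Hom(Z,Q)$ respectively. By divisibility, they extend along strong embeddings between models of the same kind. Any other strong embedding is one of these followed by one of the form $(0\to Z)\lea(Z\xrightarrow{\id}Z)$, and all homomorphisms to $E$ extend along the latter exactly when $\Ext(Z,G)=0$. Hence $E$ is $(\K,\nu)$-injective but not $\K$-injective.
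\end{example}

The modules $E$ of this example are not in $K$, so the following remains open.

\begin{question}\label{q1}
Let $\K$ be an AEC of modules which is not additive. Is there a cardinal $\nu$ such that every $(\K,\nu)$-injective \emph{member of $K$} is $\K$-injective?
\end{question}

A module $E$ is \emph{$\Sigma$-$\K$-injective} if every $E^{(I)}$ is $\K$-injective. Question 4.15 of \cite{mr} asks whether such models are closed under pure submodules when $\K=(K,\leq_{Pure})$ and $K$ is closed under direct sums, pure submodules and pure epimorphic images. They are not.

\begin{example}\label{sigma}
Let $R=R_{\aleph_0}$ and fix a label $\xi$. Let $K$ be the class of modules $M$ with $M=\bigoplus_\eta M_\eta$, $tM=0$, $sM\subseteq M_\xi$ and $sM_\xi=0$. It is closed under direct sums, submodules and quotients. Let $E\in K$ have a basis consisting of a vector $v$ with label $\xi$ and, for each $\eta\neq\xi$, a vector $w_\eta$ with label $\eta$, where $sw_\eta=v$. For $M\in K$, every linear map $M_\xi\to(E^{(I)})_\xi$ extends uniquely to a homomorphism $M\to E^{(I)}$. Hence $E^{(I)}$ is injective with respect to all embeddings in $K$.

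Fix $\zeta\neq\xi$ and let $E'$ be spanned by all the basis vectors other than $w_\zeta$. The coefficients of a finite system of equations involve only finitely many $e_i$. Choose $\eta\notin\{\xi,\zeta\}$ which agrees with $\zeta$ at these $i$. The linear map $E\to E'$ which fixes $E'$ and sends $w_\zeta$ to $w_\eta$ commutes with these $e_i$ and with $s$ and $t$, so it carries solutions to solutions. Hence $E'$ is pure in $E$. But every homomorphism $E\to E'$ kills $w_\zeta$, and therefore kills $v$. So $E'$ is not a direct summand of $E$, and it is not even $(K,\leq_{Pure})$-injective.
\end{example}

\section{Superstability and noetherian categories}

We prove the equivalence between being superstable and being noetherian. Up to the end of the proof of Theorem \ref{equiv}, we assume that $\K$ has amalgamation and that $K\neq\{0\}$.

\subsection{Noetherian categories}

\begin{defin}[{\cite[5.1]{mr}}]
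$\K$ is \emph{noetherian} if every direct sum of injective models is $\K$-injective.
\end{defin}

The first part of the next lemma is as in \cite[5.2]{mr}. The third part is an argument of Bass \cite{bass}.

\begin{lemma}\label{noeth}
Assume $\K$ is noetherian.
\begin{enumerate}
\item The union of a $\lea$-directed family of injective models is an injective model.
\item The direct limit of a system of injective models and arbitrary homomorphisms is a $\K$-injective module.
\item Let $j_0,j_1,\dots$ be endomorphisms of an injective model $E$, let $y_0\in E$, and let $y_{n+1}=j_n(y_n)$. Then $y_n=h(y_{n+1})$ for some $n$ and some endomorphism $h$ of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An infinite directed set is the union of a continuous chain of smaller directed subsets \cite[1.6]{ar}. So, by induction on the size of the family, it suffices to treat a continuous chain $(E_\alpha)_{\alpha<\delta}$ of injective models. Write $E_{\alpha+1}=E_\alpha\oplus C_\alpha$. The union is $E_0\oplus\bigoplus_\alpha C_\alpha$, which is a direct summand of $E_0\oplus\bigoplus_\alpha E_{\alpha+1}$.

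(2) Apply Lemma \ref{limits} with all $A_i=0$. The limit is $P/D$, where $P$ is an injective model and $D\lea P$ is an injective model by (1). So the limit is isomorphic to a direct summand of $P$.

(3) Let $P=E^{(\omega)}$, with canonical injections $\iota_n$. Define $\varphi:P\to P$ by $\varphi\iota_n=\iota_n-\iota_{n+1}j_n$. This map is injective, and its image is the kernel of the canonical map from $P$ to the direct limit of the sequence $(j_n)$. By the proof of (2) this kernel is a direct summand, so $\varphi$ has a left inverse $\psi$. Since $\varphi(\sum_{m\leq n}\iota_m(y_m))=\iota_0(y_0)-\iota_{n+1}(y_{n+1})$, we have
\[\sum_{m\leq n}\iota_m(y_m)=\psi\iota_0(y_0)-\psi\iota_{n+1}(y_{n+1}).\]
Choose $n$ outside the support of $\psi\iota_0(y_0)$ and compare the $n$-th coordinates.
\end{proof}

\subsection{Small injective models}
Let
\[\tau=\kappa+\sup\{|\gS(X)|:X\in K,\ \|X\|\leq\kappa\}.\]
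Every type over such an $X$ is realized in an extension of cardinality at most $\kappa$, so $\tau\leq\mu$. We will show that a noetherian class has many injective models in each cardinal $\lambda\geq\tau$. The following observation handles the limit stages of two constructions.

\begin{lemma}\label{cocone}
Let $E$ be an injective model and $\delta$ a limit ordinal. Let $(X_\alpha)_{\alpha<\delta}$ be an increasing chain of strong submodels of $E$ with union $X$. Let $(g_{\alpha\beta})_{\alpha\leq\beta<\delta}$ be a direct system of endomorphisms of $E$ such that $g_{\alpha\beta}$ fixes $X_\alpha$. Let $L$ be its direct limit, with canonical maps $\ell_\alpha:E\to L$, and let $\iota=\bigcup_\alpha\ell_\alpha\rest X_\alpha:X\to L$.

Then there is $r:L\to E$ such that $r\iota$ is the inclusion of $X$. Consequently the maps $g_{\alpha\delta}=r\ell_\alpha$ prolong the system, and $g_{\alpha\delta}$ fixes $X_\alpha$.
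\end{lemma}
\begin{proof}
The pairs $(X_\alpha,E)$ form a direct system with limit $\iota:X\to L$. By Lemma \ref{limits} this is a pushout of a strong embedding, and $E$ is $\K$-injective.
\end{proof}

The choice of $f$ in the next proof follows the maximal kernel argument from the theory of covers and envelopes, which goes back to Enochs \cite{enochs}.

\begin{lemma}\label{image}
Assume $\K$ is noetherian. If $E$ is an injective model, $X\lea E$ and $\|X\|\leq\tau$, then there is an endomorphism $f$ of $E$ fixing $X$ with $\|f[E]\|\leq\tau$.
\end{lemma}
\begin{proof}
The proof is by induction on $\|X\|$.

\smallskip
\underline{Base step}: Suppose $\|X\|\leq\kappa$. Let $J$ be the left ideal of endomorphisms of $E$ which vanish on $X$. Then $S=1+J$ is the set of endomorphisms which fix $X$.

There is $f\in S$ such that $\ker(gf)=\ker(f)$ for all $g\in S$. Otherwise we could build a direct system $(g_{\alpha\beta})$ of members of $S$, of any length, in which the kernels of the maps $g_{0\beta}$ strictly increase. Successor stages would use the failure of the assertion for $g_{0\beta}$, and limit stages would use Lemma \ref{cocone} with all $X_\alpha=X$. This is impossible for lengths greater than $\|E\|^+$.

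Let $Y=f[E]$. By the choice of $f$, every member of $S$, and in particular $f$ itself, is injective on $Y$. For $y\in Y$ let $N(y)=\{fj(y):j\in J\}\subseteq Y$. Write $y'\prec y$ if $y\neq0$ and $y'\in N(y)$.

The relation $\prec$ is well-founded. Indeed, suppose that $y_{n+1}=fj_n(y_n)$ for all $n$, with $j_n\in J$ and $0\neq y_n\in Y$. By Lemma \ref{noeth}(3), $y_n=hfj_n(y_n)$ for some $n$ and $h$. Then $1-hfj_n\in S$ kills $y_n$, a contradiction.

Let $T(y)$ be the set of elements of $Y$ which have the same Galois type over $X$ as $y$. These sets partition $Y$ into at most $\tau$ classes. If $y'\in T(y)$, then by Lemma \ref{types} $y'=y+j(y)$ for some $j\in J$, so $f(y')\in f(y)+N(y)$. As $f$ is injective on $Y$, we get
\[|T(y)|\leq|N(y)|.\]
We now show by $\prec$-induction that $|T(y)|\leq\tau$. If $y=0$, then $N(y)=\{0\}$. If $y\neq0$, then $N(y)$ is covered by the classes $T(y')$ with $y'\prec y$. There are at most $\tau$ of them and each has size at most $\tau$, so $|N(y)|\leq\tau$. It follows that $\|Y\|\leq\tau$.

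\smallskip
\underline{Induction step}: Suppose $\kappa<\nu=\|X\|\leq\tau$. Write $X$ as the union of an increasing chain $(X_\alpha)_{\alpha<\nu}$ of strong submodels of smaller cardinality. By the induction hypothesis there are endomorphisms $f_\alpha$ fixing $X_\alpha$ with $\|f_\alpha[E]\|\leq\tau$. Build a direct system $(g_{\alpha\beta})_{\alpha\leq\beta<\nu}$ in which $g_{\alpha\beta}$ fixes $X_\alpha$, by taking $g_{\alpha,\alpha+1}=f_\alpha$ and using Lemma \ref{cocone} at limit stages.

Let $L$, $\ell_\alpha$, $\iota$ and $r$ be given by Lemma \ref{cocone} for the whole system. Since $\ell_\alpha=\ell_{\alpha+1}f_\alpha$, we have $\|L\|\leq\nu\cdot\tau=\tau$. By Lemma \ref{noeth}(2), $L$ is $\K$-injective, so $\iota$ extends to some $k:E\to L$. Then $f=rk$ is as required.
\end{proof}

\begin{lemma}\label{small-inj}
Assume $\K$ is noetherian and $\lambda\geq\tau$. Every subset of cardinality at most $\lambda$ of an injective model $E$ is contained in an injective model $E'\lea E$ with $\|E'\|\leq\lambda$.
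\end{lemma}
\begin{proof}
The proof is by induction on $\lambda$. Suppose first that $\lambda=\tau$. By Lemma \ref{image} we can choose $X_n\lea E$ of cardinality at most $\tau$ and endomorphisms $f_n$ of $E$ such that $X_0$ contains the given set, $f_n$ fixes $X_n$, and $f_n[E]\subseteq X_{n+1}$. Consider the sequence
\[X_0\subseteq E\xrightarrow{f_0}X_1\subseteq E\xrightarrow{f_1}X_2\subseteq\cdots.\]
Its direct limit is $E'=\bigcup_nX_n\lea E$, and it is also the direct limit of $E\xrightarrow{f_0}E\xrightarrow{f_1}\cdots$. So $E'$ is injective by Lemma \ref{noeth}(2).

If $\lambda>\tau$, cover the given set by an increasing continuous chain of injective models $E_\alpha\lea E$, for $\alpha<\lambda$, with $\|E_\alpha\|\leq\tau+|\alpha|$. Successor stages use the induction hypothesis. Limit stages and the final union use Lemma \ref{noeth}(1).
\end{proof}

\subsection{Main equivalence}
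We first determine the limit models of a noetherian class.

\begin{prop}\label{spectrum}
Assume $\K$ is noetherian and $\lambda\geq\kappa$. There is a $\lambda$-limit model if and only if $\lambda\geq\tau$. In that case it is injective and unique up to isomorphism.
\end{prop}
\begin{proof}
If there is a $\lambda$-limit model, then $\lambda\geq\tau$ by Remark \ref{universal}. Assume from now on that $\lambda\geq\tau$. By Theorem \ref{enough} and Lemma \ref{small-inj}, every model $M$ of cardinality $\lambda$ is a strong submodel of an injective model $E$ of cardinality $\lambda$. Every type over $M$ is the restriction of a type over $E$, so $|\gS(M)|\leq\lambda$ by Lemma \ref{types}(2). Hence there is a $\lambda$-limit model by Fact \ref{exist}.

Let $(M_i)_{i<\delta}$ witness that $M$ is a $\lambda$-limit model. Since $M_{i+1}$ is universal over $M_i$, there are injective models $E_i$ with $M_i\lea E_i\lea M_{i+1}$. So $M$ is injective by Lemma \ref{noeth}(1).

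Let $N$ be another $\lambda$-limit model. Then $N^{(\omega)}$ is an injective model of cardinality $\lambda$. By Remark \ref{universal} it has a $\K$-embedding into $M$, so $M\cong N^{(\omega)}\oplus C$ for some module $C$. Hence $M\cong N\oplus M$. By symmetry $N\cong M\oplus N$, and so $M\cong N$.
\end{proof}

\begin{theorem}\label{equiv}
Let $\K$ be an additive AEC of modules with amalgamation and a nonzero model. The following are equivalent.
\begin{enumerate}
\item $\K$ is noetherian.
\item There is exactly one $\lambda$-limit model for every $\lambda\geq 2^{\LS(\K)}$.
\item $\K$ is superstable.
\item There is exactly one $\lambda$-limit model for some $\lambda>2^{\LS(\K)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) follows from Proposition \ref{spectrum}, because $\tau\leq\mu$. The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are trivial.

(4) $\Rightarrow$ (1): By Remark \ref{universal} there is a $(\lambda,\mu^+)$-limit model $E$, witnessed by a chain $(M_i)_{i<\mu^+}$. Let $A\lea B$ with $\|B\|\leq\mu$, and let $g:A\to E$. Then $g[A]\subseteq M_i$ for some $i$. By Lemma \ref{weak} and the universality of $M_{i+1}$ over $M_i$, the map $g$ extends to $B$. So $E$ is injective by Theorem \ref{baer}. By (4), every $\lambda$-limit model is injective.

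\smallskip
\underline{Claim}: If $0<\alpha\leq\mu$, then $E^{(\alpha)}$ is injective and $E^{(\alpha+1)}$ is universal over $E^{(\alpha)}$.

\underline{Proof of Claim}: We follow the induction of \cite[5.9]{mr}. If $\alpha$ is a successor, then $E^{(\alpha)}$ is injective because finite direct sums of injective models are injective. If $\alpha$ is a limit, then the induction hypothesis shows that $E^{(\alpha)}$ is a $(\lambda,\alpha)$-limit model, so it is again injective.

Now let $E^{(\alpha)}\lea N$ with $\|N\|=\lambda$. Take a retraction $\rho:N\to E^{(\alpha)}$ and, by Remark \ref{universal}, a $\K$-embedding $k:N\to E$. By Proposition \ref{basic}, $(\rho,k):N\to E^{(\alpha)}\oplus E$ is a $\K$-embedding. Its composition with the automorphism $(x,y)\mapsto(x,y-k(x))$ fixes $E^{(\alpha)}$. $\dagger_{\text{Claim}}$
\smallskip

Let $E_i$, $i\in I$, be injective models. By Theorem \ref{baer} it suffices to extend a homomorphism $g=(g_i):A\to\bigoplus_iE_i$ to $B$ when $A\lea B$ and $\|B\|\leq\mu$. At most $\mu$ of the $g_i$ are nonzero, so we may assume that $|I|\leq\mu$. Then $E^{(I)}$ is injective by the Claim.

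Choose $X_i\lea E_i$ containing $g_i[A]$ with $\|X_i\|\leq\mu$, and choose $\K$-embeddings $k_i:X_i\to E$. As $E_i$ is injective, there is $r_i:E\to E_i$ such that $r_ik_i$ is the inclusion of $X_i$. The map $(k_ig_i):A\to E^{(I)}$ extends to some $h:B\to E^{(I)}$, and $(\bigoplus_ir_i)h$ extends $g$.
\end{proof}

\begin{remark}
By Theorem \ref{enough}, the result can be stated with no assumption of amalgamation: a nonzero additive AEC of modules has amalgamation and is superstable if and only if it has enough injectives and is noetherian. By Corollary \ref{tame}, the classes of Theorem \ref{equiv} are tame, so the comparisons between the various definitions of superstability in \cite{gv} and \cite{vasey} apply to them.
\end{remark}

\subsection{Limits of the framework}
The threshold in Theorem \ref{equiv}(2) cannot be lowered.

\begin{example}\label{threshold}
For a label $\eta$, let $S_\eta$ be the $R_\kappa$-module $\F$ on which $e_i$ acts as $\eta(i)$ and $s,t$ act as zero. Let $K$ be the class of direct sums of these simple modules, ordered by the submodule relation. It is closed under direct sums, submodules and quotients, and its L\"owenheim--Skolem number is $\kappa$. Every embedding in $K$ splits, so the class is noetherian. No module of cardinality $\lambda<2^\kappa$ contains copies of all the $S_\eta$. By Remark \ref{universal}, there is no $\lambda$-limit model for such $\lambda$.
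\end{example}

Without amalgamation, a noetherian class need not be superstable.

\begin{example}\label{no-ap}
Let $S$ be a ring which is not left noetherian. Let $K$ be the class of triples $(V,V_1,V_2)$, where $V_1,V_2$ are submodules of an $S$-module $V$ and $V_1\cap V_2=0$. We view these as representations over $S$ of the quiver $\bullet\to\bullet\leftarrow\bullet$. With the submodule relation they form an additive AEC. Testing an injective model against $(S,0,0)\subseteq(S,S,0)$ and $(S,0,0)\subseteq(S,0,S)$ gives $V_1=V=V_2$, so the only injective model is $0$. Hence the class is noetherian and fails amalgamation.

Let $\lambda>\card(S)+\aleph_0$. For any $S$-module $W\supseteq V_1$, the triple $(V\oplus_{V_1}W,W,V_2)$ is an extension of $(V,V_1,V_2)$ in $K$. Therefore, if $(M_i)_{i<\delta}$ witnesses a $\lambda$-limit model of this class, then the modules $V_1(M_i)$, $0<i<\delta$, witness a $\lambda$-limit model in the class of all $S$-modules with embeddings. As $S$ is not noetherian, such a model can exist only if $\lambda^{\aleph_0}=\lambda$ \cite[3.8]{maz}. So there is no $\lambda$-limit model when $\lambda$ has cofinality $\omega$, and the class is not superstable.
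\end{example}

Unlike the bounds in Theorem \ref{baer} and Theorem \ref{equiv}(2), the bound in Theorem \ref{equiv}(4) is not claimed to be optimal.

\begin{question}\label{q2}
Let $\K$ be an additive AEC of modules with amalgamation. Suppose that there is exactly one $\lambda$-limit model for some $\lambda$ with $\LS(\K)<\lambda\leq2^{\LS(\K)}$. Is $\K$ noetherian?
\end{question}

\end{document}
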